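# Milnor's formula on singular spaces: two lengths always suffice, and one suffices exactly up to dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milnor's formula gives the number of Morse points of a function as the length of one module, obtained by substituting $df$ into a fixed matrix. On a singular space, Zach expressed the corresponding number, the Euler obstruction of a 1-form, as an alternating sum of dimensions of hypercohomology groups on the Nash modification. We show that on every reduced equidimensional germ this number is the difference of the lengths of the cokernels of two fixed, explicit matrices. On every curve and surface, one matrix suffices. In every dimension at least three, there is a hypersurface on which no single matrix works.

## 1. Introduction

### Setting

Let $X$ be a reduced closed analytic subset of pure dimension $d\ge1$ in an open set $U\subset\mathbb C^n$, with $0\in X$. Put $R=\mathbb C\{x_1,\dots,x_n\}$, with maximal ideal $\mathfrak m$, and $S=R[\xi_1,\dots,\xi_n]$. We write $\ell$ for length and MCM for "nonzero, finitely generated, maximal Cohen–Macaulay".

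The conormal variety $\Lambda\subset U\times\mathbb C^n$ is the closure of the conormal bundle of $X_{\rm reg}$. It has pure dimension $n$. A germ of holomorphic 1-form $\omega=\sum\omega_i\,dx_i$ is **admissible** if $(x,\omega(x))\notin\Lambda$ for all $x\neq0$ near $0$. A form with an isolated zero with respect to a Whitney (a) stratification is admissible.

The Euler obstruction $\operatorname{Eu}^\omega(X,0)$ of an admissible form [EG] counts the zeros on $X_{\rm reg}$ of a generic small perturbation. For a function $f$ with an isolated stratified singularity, the number of Morse points on a stratum $\mathscr S_\alpha$ in a morsification is $\operatorname{Eu}^{df}(\overline{\mathscr S_\alpha},0)$; see [STV, Z1].

For a finite $S$-module $M$ with presentation matrix $P(x,\xi)$, put
$$M(\omega)=M/(\xi_1-\omega_1,\dots,\xi_n-\omega_n)M=\operatorname{coker}P(x,\omega(x)).$$
Milnor's formula says that $\operatorname{Eu}^{df}(\mathbb C^n,0)=\ell(M(df))$ for $P=(\xi_1,\dots,\xi_n)$.

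### Previous results

Let $\nu:\tilde X\to X$ be the Nash modification and $\tilde\Omega^1$ the dual Nash bundle. For forms with a stratified isolated zero, Zach [Z1, Theorem 4.3] proved
$$\operatorname{Eu}^\omega(X,0)=(-1)^d\,\chi\big(\mathbb R\nu_*(\tilde\Omega^\bullet,\nu^*\omega\wedge-)_0\big).\tag{1}$$
He later extended this to maps [Z2]. The formulas there are again Euler characteristics, of "generic complexes" into which one substitutes the given data.

Other formulas valid on all $X$ express the invariant as an intersection number with $\Lambda$ [BMPS], through multiplicities of pairs of modules [G], or through polar multiplicities (Massey, Maxim–Tibăr; see [MT], and [T] for non-isolated singularities). The polar formulas require a generic linear form and the closure of a critical locus, both depending on $f$. They are not obtained by substitution into fixed matrices.

Formulas by colengths of fixed matrices are known in special cases. The main one is that of isolated complete intersection singularities, where $\operatorname{Eu}^\omega$ is the Lê–Greuel colength minus a constant. To my knowledge, no such formula was known for arbitrary $X$, nor a one-length formula for arbitrary surfaces.

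### New results

Let $I\subset S$ be the ideal of $\Lambda$, described explicitly in §2. Let $F_\bullet$ be a finite free resolution of $S/I$, let $B_i=\operatorname{im}(F_{i+1}\to F_i)$, and let $c=2n-1$. Define
$$P_i=\frac{F_i}{B_i+I^cF_i}\oplus\frac{F_{i-1}}{B_{i-1}+I^{2c}F_{i-1}},\qquad Q_i=\frac{F_{i-1}}{I^cB_{i-1}+I^{2c}F_{i-1}},\tag{2}$$
$$M^+=\bigoplus_{i\text{ even}}P_i\oplus\bigoplus_{i\text{ odd}}Q_i,\qquad M^-=\bigoplus_{i\text{ odd}}P_i\oplus\bigoplus_{i\text{ even}}Q_i.$$
These modules do not depend on $\omega$.

**Theorem A (two lengths).** For every $X$ and every admissible $\omega$, the modules $M^\pm(\omega)$ have finite length, and
$$\operatorname{Eu}^\omega(X,0)=\ell\big(M^+(\omega)\big)-\ell\big(M^-(\omega)\big).$$

This covers every case of (1) and involves no homology and no generic choice. The matrices are large, and I make no claim about computational efficiency.

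For the next theorem, let $\pi:Y\to X$ be a resolution of singularities that factors through $\nu$, and let $\mathcal E$ be the pullback of $\tilde\Omega^1$ to $Y$.

**Theorem B (one length).** Let $d\le2$. After shrinking $U$, there is a line bundle $L$ on $Y$ such that the modules $G^i=\pi_*(L\otimes\bigwedge^i\mathcal E)_0$ have the following property. For every admissible $\omega$, the complex $(G^\bullet,\omega\wedge-)$ is exact in degrees less than $d$, and
$$\operatorname{Eu}^\omega(X,0)=\dim_{\mathbb C}\;G^d/(\omega\wedge G^{d-1}).$$
If $d=1$, or if the normalization of $X$ has rational singularities, one can take $L=\mathcal O_Y$.

Here $X$ need not be normal, irreducible or Cohen–Macaulay, and its singularity need not be isolated. The right side is $\ell(M(\omega))$ for the fixed module $M=\operatorname{coker}(\sum\xi_i\,dx_i\wedge-:G^{d-1}[\xi]\to G^d[\xi])$.

To show that these results are sharp, we ask much less of a formula. Fix a Whitney stratification of $X$. A **Milnor module** for $X$ is a finite $\mathbb C\{x,\xi\}$-module $M$ such that
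$$\ell(M(df))=\operatorname{Eu}^{df}(X,0)$$
for all $f\in\mathfrak m^2$ with an isolated stratified singularity at $0$. Nothing is assumed about the support of $M$ or about other points of $X$. A one-length formula over $S$ gives a Milnor module by extension of scalars.

**Theorem C (sharpness).**

1. The Milnor modules for $X$ are exactly the MCM modules of rank one over $\mathcal O_{\Lambda,(0,0)}$.
2. Every normal germ $(W,0)$ of dimension $d$ is the normalization of a hypersurface germ $X\subset\mathbb C^{d+1}$ that has a Milnor module if and only if $\mathcal O_{W,0}$ has an MCM module of rank one.
3. For every $d\ge3$, some irreducible hypersurface germ of dimension $d$ has no Milnor module.

Part 3 combines part 2 with an example from the recent disproof of Hochster's small Cohen–Macaulay conjecture [An, Ch, AC]. In §7 we note that the Betti numbers of the Milnor fibre do have one-length formulas in all dimensions.

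## 2. Preliminaries

Let $h_1,\dots,h_r$ generate the ideal $I_X\subset R$. Choose $g\in R$ that vanishes on $\operatorname{Sing}X$ but on no component of $X$. Let $I_0\subset S$ be generated by $I_X$ and the $(n-d+1)$-minors of the matrix with rows $dh_1,\dots,dh_r,\xi$. Put $I=I_0:g^\infty$.

Off $\{g=0\}$, the ideal $I_0$ defines the reduced conormal bundle. Each analytic local ring $\mathcal O_{\mathbb C^{2n},(0,\xi_0)}$ is flat over $S$, so saturation commutes with extension to it. Hence $I$ generates the reduced ideal of $\Lambda$ in each of these rings. As $I$ is homogeneous in $\xi$ and $R$ is regular local, $S/I$ has a finite free resolution.

Given $\omega$, put $\mathcal O=\mathcal O_{\mathbb C^{2n},(0,\omega(0))}$ and $\Phi(x,\xi)=\omega(x)-\xi$. Then $\mathcal O/(\Phi)=R$.

If $\omega$ is admissible, $\Phi$ is finite on the germ of $\Lambda$ at $(0,\omega(0))$, which may be empty. For general small $a\in\mathbb C^n$, the fibre of $\Phi|_\Lambda$ over $a$ is reduced and lies over $X_{\rm reg}$. Its points are exactly the zeros of $\nu^*(\omega-a)$, and these zeros are nondegenerate. Homotopy invariance of the obstruction gives the well-known identity
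$$\operatorname{Eu}^\omega(X,0)=\deg(\Phi|_\Lambda).\tag{3}$$

We use the following standard facts on multiplicities [BH, §4.7].

**Lemma 1 (Serre).** Let $N$ be a finite $\mathcal O$-module with $\ell(N/(\Phi)N)<\infty$. Then $\dim N\le n$. Put $e(N)=\sum_Vm_V\deg(\Phi|_V)$, where $V$ runs over the $n$-dimensional components of $\operatorname{Supp}N$ and $m_V$ is the generic length of $N$ along $V$. Then
$$\sum_i(-1)^i\ell\big(\operatorname{Tor}_i^{\mathcal O}(N,R)\big)=e(N)\le\ell(N/(\Phi)N).$$
Equality holds on the right if and only if $N$ is zero or Cohen–Macaulay of dimension $n$.

## 3. Proof of Theorem A

Cokernels commute with substitution, but homology does not. We recover the homology from cokernels by an Artin–Rees estimate whose constant is independent of $\omega$. The use of the Briançon–Skoda theorem for such uniformity goes back to Huneke [H]; see also [AHS].

**Lemma 2.** Let $C$ be a bounded complex of finite free $R$-modules, with cycles $Z_i'$ and boundaries $B_i'$. Let $\mathfrak a\subset R$ be an ideal of finite colength. Assume that multiplication by each element of $\mathfrak a$ is null-homotopic on $C$. Then, with $c=2n-1$,
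$$Z_i'\cap\mathfrak a^{k+c}C_i\subset\mathfrak a^kB_i'\qquad\text{for all }i\text{ and all }k\ge0.$$

*Proof.* If $\mathfrak a=R$, then $C$ is exact. Otherwise choose a reduction $\mathfrak q=(q_1,\dots,q_n)\subset\mathfrak a$. Its generators form a regular sequence. The Briançon–Skoda theorem [HS, Ch. 13] states that $\overline{\mathfrak q^{m+n-1}}\subset\mathfrak q^m$ for $m\ge1$. Hence $\mathfrak a^{k+c}\subset\mathfrak q^{k+n}$. It therefore suffices to prove that
$$H_i(\mathfrak q^{k+n}C)\longrightarrow H_i(\mathfrak q^kC)\quad\text{is zero.}\tag{4}$$

Let $\mathcal Y$ be the blow-up of $\operatorname{Spec}R$ along $\mathfrak q$. Since $\mathfrak q$ is generated by a regular sequence, for $m\ge0$ the sheaf $\mathfrak q^m\mathcal O_{\mathcal Y}$ has global sections $\mathfrak q^m$ and no higher cohomology. So the hypercohomology of $\mathcal C_m=C\otimes_R\mathfrak q^m\mathcal O_{\mathcal Y}$ is the homology of $\mathfrak q^mC$.

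On the chart where $q_j$ generates $\mathfrak q\mathcal O_{\mathcal Y}$, the inclusion $\mathcal C_{m+1}\to\mathcal C_m$ is isomorphic to multiplication by $q_j$ on $C\otimes\mathcal O_{\mathcal Y}$. This map is null-homotopic. Thus the inclusion is zero on cohomology sheaves, and hence on the $E_2$-page of
$$H^s(\mathcal Y,\mathcal H^t(\mathcal C_m))\Rightarrow\mathbb H^{s+t}(\mathcal Y,\mathcal C_m).$$
It therefore raises the filtration index $s$ on hypercohomology by at least one. The scheme $\mathcal Y$ is separated and covered by $n$ affine charts, so only $0\le s\le n-1$ occurs. A composite of $n$ such inclusions is thus zero on hypercohomology. This is (4). ∎

**Proposition 3.** Let $A$ be a Noetherian ring and $F$ a bounded complex of finite free $A$-modules. Let $I\subset A$ be an ideal whose elements act null-homotopically on $F$, and define $P_i,Q_i$ by (2). For every homomorphism $A\to R$ such that $IR$ has finite colength,
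$$\ell\big(H_i(F\otimes_AR)\big)=\ell(P_i\otimes_AR)-\ell(Q_i\otimes_AR).$$

*Proof.* Put $C=F\otimes_AR$, with differential $\partial$, and $\mathfrak a=IR$. Lemma 2 applies. Consider
$$0\to H_i(C)\to\frac{C_i}{B_i'+\mathfrak a^cC_i}\xrightarrow{\ \partial\ }\frac{C_{i-1}}{\mathfrak a^cB_{i-1}'+\mathfrak a^{2c}C_{i-1}}\to\frac{C_{i-1}}{B_{i-1}'+\mathfrak a^{2c}C_{i-1}}\to0.$$
This is a complex, and it is clearly exact at the last two modules. The first map is injective by Lemma 2 with $k=0$.

For exactness at the second module, suppose $\partial z=\partial y+w$ with $y\in\mathfrak a^cC_i$ and $w\in\mathfrak a^{2c}C_{i-1}$. Then $w$ is a cycle. By Lemma 2 with $k=c$, we have $w=\partial y'$ for some $y'\in\mathfrak a^cC_i$. So $z$ is congruent to the cycle $z-y-y'$ modulo $\mathfrak a^cC_i$.

The sequence is therefore exact, and its terms have finite length. By right exactness of the tensor product, the third module is $Q_i\otimes R$, and the direct sum of the second and fourth is $P_i\otimes R$. ∎

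*Proof of Theorem A.* Elements of $I$ act null-homotopically on a free resolution of $S/I$. For the substitution $S\to R$, $\xi\mapsto\omega$, admissibility says that $IR$ has finite colength. Flatness of $S\to\mathcal O$ gives
$$H_i(F\otimes_SR)=\operatorname{Tor}_i^{\mathcal O}(\mathcal O_\Lambda,R).$$
By Lemma 1 and (3), the alternating sum of these lengths is $\operatorname{Eu}^\omega(X,0)$. Now apply Proposition 3. ∎

**Remark (maps).** Let $\mathcal K$ be a bounded complex over $A=R[T_1,\dots,T_m]$ with terms $N^i\otimes_RA$, where the $N^i$ are finite $R$-modules. Generic complexes of this kind compute the terms of the Lê–Greuel formulas in [Z2]. Replace $\mathcal K$ by a quasi-isomorphic bounded complex $F$ of finite free modules. This does not change the homology after a substitution $T\mapsto t(x)$, because $T-t(x)$ is a regular sequence on each nonzero term.

Let $I$ be the ideal of all scalars that act null-homotopically on $F$. Then $V(I)$ is the support of $H(F)$, and $V(IR)$ is the support of $H(F\otimes R)$. So Proposition 3 applies whenever the substituted complex has homology of finite length. Each such Euler characteristic is therefore also a difference of two cokernel lengths of fixed matrices.

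## 4. Proof of Theorem B

First let $d=2$. The map from $Y$ to the normalization of $X$ is an isomorphism off a discrete subset of the target. Shrink $U$ to a ball such that $\pi$ is finite over $X\setminus\{0\}$. The fibre $\pi^{-1}(0)$ consists of a compact curve $E=\bigcup E_j$, possibly empty, and finitely many points. The intersection form on the $E_j$ is negative definite, and $R^q\pi_*$ vanishes on coherent sheaves for $q\ge2$. Let $K$ be the canonical bundle of $Y$.

### The line bundle

We choose $L$ generic and numerically as close as possible to $K/2$. It plays the role of a non-effective line bundle of degree $g-1$ on a curve of genus $g$. The vanishing argument is a variant of the computation of $h^1$ of generic line bundles by Nagy and Némethi [NN]. It needs no hypothesis on the curves $E_j$.

**Lemma 4.** There is a line bundle $L$ on $Y$ such that:

- **(L1)** $R^1\pi_*L=0$;
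- **(L2)** every meromorphic section of $L$ near $\pi^{-1}(0)$ with poles only along $E$ is holomorphic.

*Proof.* **Step 1: the degrees.** On $\bigoplus\mathbb QE_j$ put $\|v\|^2=-v\cdot v$. Let $\kappa$ be the element with $\kappa\cdot E_j=K\cdot E_j$ for all $j$. Choose $D\in\bigoplus\mathbb ZE_j$ such that $v=D-\kappa/2$ has minimal norm.

Let $L$ be a line bundle with the same degrees as $D$ on the $E_j$. Let $A>0$ be a divisor supported on $E$. Riemann–Roch gives
$$\begin{aligned}\chi(L|_A)&=D\cdot A-\tfrac12A\cdot(A+K)=\tfrac12\big(\|v-A\|^2-\|v\|^2\big)\ge0,\\ \chi\big((K\otimes L^{-1})|_A\big)&=\tfrac12\big(\|v+A\|^2-\|v\|^2\big)\ge0.\end{aligned}\tag{5}$$

**Step 2: a generic bundle.** The space $V=H^1(Y,\mathcal O_Y)$ is finite dimensional and surjects onto every $H^1(A,\mathcal O_A)$. Exponentiating Čech cocycles gives a holomorphic family $L_u=\mathcal O_Y(D)\otimes\exp(u)$, $u\in V$.

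For each $A$, the functions $h^0(A,L_u)$ and $h^0(A,K\otimes L_u^{-1})$ are constant off a proper analytic subset of $V$. Choose $u$ outside these countably many subsets and put $L=L_u$. Let $L'$ denote either $L$ or $K\otimes L^{-1}$.

By Grauert's base change theorem, every section of $L'|_A$ extends holomorphically to nearby members of the family. Differentiating its gluing relations in a direction $\theta\in V$ shows that its product with $\theta$ is a coboundary. Hence
$$H^1(\mathcal O_A)\otimes H^0(L'|_A)\longrightarrow H^1(L'|_A)\quad\text{is zero.}\tag{6}$$

**Step 3: $H^1(L'|_A)=0$ for all $A$.** Suppose not, and take $A$ minimal with $H^1(L'|_A)\ne0$. By (5) there is a nonzero $s\in H^0(L'|_A)$. Let $A'$ be the largest divisor with $0\le A'\le A$ and $s|_{A'}=0$. Then $A'\ne A$.

The cokernel of $s:\mathcal O_A\to L'|_A$ surjects onto $L'|_{A'}$. This surjection is an isomorphism at a general point of each $E_j$, so its kernel has finite support. By minimality of $A$,
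$$H^1(\operatorname{coker}s)=H^1(L'|_{A'})=0.$$
Since $H^1$ is right exact on a curve, $s:H^1(\mathcal O_A)\to H^1(L'|_A)$ is surjective. This contradicts (6).

**Step 4.** Step 3 for $L$ and the theorem on formal functions give (L1). A section as in (L2) is a section of $L(A)$ for some $A$. The dualizing sheaf of $A$ is $K(A)|_A$, so
$$H^0(L(A)|_A)\cong H^1\big((K\otimes L^{-1})|_A\big)^*=0.$$
The section therefore lies in $L$, which proves (L2). ∎

The bundle $\mathcal O_Y$ always satisfies (L2), by the extension theorem on the normalization of $X$. It satisfies (L1) when that normalization has rational singularities.

### The formula

For $d=2$, take any $L$ satisfying (L1) and (L2). For $d=1$ the map $\pi$ is finite, and we take $L=\mathcal O_Y$.

Each $\bigwedge^i\mathcal E$ is a quotient of a trivial bundle, so $L\otimes\bigwedge^i\mathcal E$ is a quotient of a sum of copies of $L$. Hence it has no higher direct images under $\pi$. Let $\mathcal G^i$ be its direct image, with stalk $G^i$ at $0$.

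On $Y\times\mathbb C^n$ consider the Koszul complex $(L\otimes\bigwedge^\bullet\mathcal E,\ \xi\wedge-)$, where $\xi=\sum\xi_i\,dx_i$. The map from the trivial bundle $Y\times\mathbb C^n$ to $\mathcal E$ is surjective. Let $N$ be the total space of its kernel. The Koszul complex resolves the line bundle $(L\otimes\det\mathcal E)|_N$, placed in degree $d$. The map $\Pi=(\pi\times\mathrm{id})|_N$ is proper and bimeromorphic onto $\Lambda$.

By flat base change, the terms of the complex are acyclic for $\pi\times\mathrm{id}$. Writing $\mathrm{pr}:U\times\mathbb C^n\to U$ for the projection, we get
$$(\mathrm{pr}^*\mathcal G^\bullet,\xi\wedge-)\simeq\mathbb R\Pi_*(L\otimes\det\mathcal E)[-d].$$
The left side lies in degrees $\le d$ and the right side in degrees $\ge d$. So the left side is a resolution of $\mathcal M=\Pi_*(L\otimes\det\mathcal E)$, which has rank one on each component of $\Lambda$.

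The components of $\Phi$ are coordinates on the fibres of $\mathrm{pr}$. So the stalks of the $\mathrm{pr}^*\mathcal G^i$ have no higher Tor with $\mathcal O/(\Phi)=R$, and
$$\operatorname{Tor}_i^{\mathcal O}(\mathcal M,R)=H^{d-i}(G^\bullet,\omega\wedge-).$$
For admissible $\omega$, Lemma 1 and (3) now give
$$\operatorname{Eu}^\omega(X,0)=(-1)^d\chi(G^\bullet,\omega\wedge-).$$

It remains to prove exactness below degree $d$. As a section of $\mathcal E$, the form $\omega$ has no zeros over a punctured neighbourhood of $0$. Hence $H^0=0$. Let $d=2$, and let $\alpha\in G^1$ satisfy $\omega\wedge\alpha=0$. Then $\alpha=s\,\omega$ for a meromorphic section $s$ of $L$ with poles only along $E$. By (L2), $s\in G^0$. Thus $H^1=0$. ∎

**Example.** The running example of [Z1] is the Whitney umbrella $y^2=xz^2$, normalized by $(u,z)\mapsto(u^2,uz,z)$. Put $\mathfrak n=(u,z)\subset\mathbb C\{u,z\}$. Take for $Y$ the blow-up of $\mathfrak n$, and $L=\mathcal O_Y$. Then $G^1=\mathfrak n\,du\oplus\mathbb C\{u,z\}\,dz$ and $G^2=\mathfrak n\,du\wedge dz$. If $\omega$ pulls back to $a\,du+b\,dz$, Theorem B reads
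$$\operatorname{Eu}^\omega(X,0)=\dim_{\mathbb C}\mathfrak n/\big((a)+\mathfrak nb\big).$$
For $\omega=df$ with $f=y^2-(x-z)^2$, we have $a=2u(z^2+2z-2u^2)$ and $b=2(u^2z+u^2-z)$. The dimension is $5$, in agreement with [Z1].

## 5. Proof of Theorem C(1)

**Lemma 5.** Let $\Sigma\subset(\mathbb C^{2n},0)$ be an analytic germ of dimension at most $n$. Let $h\in\mathfrak m^2$, and let $J\subset\mathfrak m^2$ be an ideal. There is $u\in J$ such that, near $0$, the graph of $d(h+u)$ meets $\Sigma$ only over $V(J)$.

*Proof.* Let $u_1,\dots,u_m$ consist of generators of $J$ and their products with the $x_i$. Their differentials span $\mathbb C^n$ off $V(J)$. So the map
$$(x,b)\mapsto\Big(x,\ dh(x)+\sum b_j\,du_j(x)\Big)$$
is a submersion off $V(J)\times\mathbb C^m$. The part of the preimage of $\Sigma$ lying off $V(J)\times\mathbb C^m$ therefore has an analytic closure of dimension at most $m$. By Sard's theorem, the fibre of this closure over almost every small $b$ is discrete. Take $u=\sum b_ju_j$ for such a $b$. ∎

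Call $f\in\mathfrak m^2$ *isolated* if it has an isolated stratified singularity at $0$. Apply Lemma 5 to the union of the conormal varieties of the strata, with $J=\mathfrak m^{k+1}$. It shows that every element of $\mathfrak m^2$ is congruent modulo $\mathfrak m^{k+1}$ to an isolated function.

A rank one MCM module on $\Lambda$ is a Milnor module, by Lemma 1 and (3). Conversely, let $M$ be a Milnor module, with support $\Sigma$. Since isolated functions exist, $\dim\Sigma\le n$.

**Claim: $\Lambda\subset\Sigma$ as germs at the origin.**

Suppose that some $g\in\operatorname{Ann}M$ does not vanish on $\Lambda$. Let $h_1,\dots,h_r$ generate $\mathfrak mI_X$. Their differentials span the conormal space at every point of $X_{\rm reg}\setminus\{0\}$ near $0$. By the identity theorem on these conormal spaces, $g(x,\sum b_j\,dh_j(x))$ is a nonzero germ on $X\times\mathbb C^r$. Hence there is $h=\sum b_jh_j$ such that $g(x,dh(x))$ is a nonzero germ on $X$. Choose an irreducible curve germ $C\subset X$ on which this function vanishes at most at $0$.

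Apply Lemma 5 with $J=I_C^2$ and put $f_0=h+u$. Along $C$ we have $df_0=dh$. Thus the graph of $df_0$ meets $\Sigma$ only over $0$, while its part over $C$ lies in $\Lambda$. In particular, $\mathfrak m^{k_0}M(df_0)=0$ for some $k_0$.

For $k>k_0$, choose an isolated function $f_k\equiv f_0\bmod\mathfrak m^{k+1}$. The presentation matrices of $M(df_k)$ and $M(df_0)$ agree modulo $\mathfrak m^k$. Hence $\mathfrak m^{k_0}M(df_k)\subset\mathfrak m^kM(df_k)$, and Nakayama's lemma gives $M(df_k)\cong M(df_0)$. Therefore $\mu=\operatorname{Eu}^{df_k}(X,0)$ is independent of $k$.

By (3), the map $df_k-\xi$ is finite of degree $\mu$ on the germ $\Lambda$. The characteristic polynomial of $x_i$ for this map has degree $\mu$, and its non-leading coefficients vanish at $0$. Hence
$$x_i^\mu\in(df_k-\xi)\,\mathcal O_{\Lambda,0}\qquad(1\le i\le n).$$
Let $\gamma$ parametrize $C$, and pull this relation back along $t\mapsto(\gamma(t),df_0(\gamma(t)))\in\Lambda$. With $o=\min_i\operatorname{ord}\gamma_i$, we obtain $\mu o\ge ko$. This is false for large $k$, which proves the claim.

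Now let $f$ be isolated. By the claim, Lemma 1 and (3),
$$\operatorname{Eu}^{df}(X,0)=\ell(M(df))\ge e(M)\ge\deg(\Phi|_\Lambda)=\operatorname{Eu}^{df}(X,0).$$
Both inequalities are equalities. So $M$ is Cohen–Macaulay of dimension $n$, its associated primes are the components of $\Lambda$, and it has length one at each of them. The submodule $IM$ vanishes at all associated primes of $M$, so $IM=0$. Thus $M$ is a rank one MCM module over $\mathcal O_{\Lambda,0}$. ∎

## 6. Proof of Theorem C(2) and C(3)

We construct a hypersurface whose conormal variety agrees with $W\times\mathbb C$ in codimension one. The construction adapts Ishikawa's ramification modules [I] to a normal source.

### The hypersurface

Choose a finite surjection $\phi:W\to\mathbb D$ onto a polydisc with coordinates $y_1,\dots,y_d$, with $\phi^{-1}(0)=\{0\}$. The derivations $\partial_i=\partial/\partial y_i$ act on meromorphic functions on $W$. Let
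$$\mathcal B=\{z\in\phi_*\mathcal O_W:\ \partial_1z,\dots,\partial_dz\text{ are holomorphic}\}.$$

After shrinking, there is a nonzero $\Delta\in\mathcal O(\mathbb D)$ such that every $\Delta\partial_i$ preserves $\phi_*\mathcal O_W$. Indeed, it suffices to clear denominators on finitely many module generators. Then $\mathcal B$ is the kernel of the $\mathcal O_{\mathbb D}$-linear map
$$\phi_*\mathcal O_W\to(\phi_*\mathcal O_W/\Delta\,\phi_*\mathcal O_W)^d,\qquad z\mapsto(\Delta\partial_iz)_i,$$
so it is coherent. Its stalk at $y$ is a direct sum over the points of $\phi^{-1}(y)$.

Shrink again. Let $V$ be the vector space spanned by finitely many generators of $\mathcal B$ and their products with the $y_i$. Then $V\to\mathcal B_y/\mathfrak m_y^2\mathcal B_y$ is onto for every $y\in\mathbb D$. For $z\in V$ put
$$j_z=(\phi,z,\partial_1z,\dots,\partial_dz):W\to\mathbb C^{2d+1}.$$

**Lemma 6.** For almost every $z\in V$, the map $j_z$ is injective, and it is a local embedding off an analytic subset $W'\subset W$ of codimension at least two.

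*Proof.* Let $w\ne w'$ lie over $y$. The linear map
$$\mathcal B_y\to\mathbb C^{d+1},\qquad z\mapsto(z,\partial z)(w)-(z,\partial z)(w')$$
kills $\mathfrak m_y^2\mathcal B_y$. It is onto, because $z$ can be any affine function of the $y_i$ near $w$ and zero near the other points of the fibre. So it is onto on $V$. The triples $(w,w',z)$ with $w\neq w'$ and $j_z(w)=j_z(w')$ thus form an analytic space of dimension at most $d+\dim V-(d+1)$. Its image in $V$ has measure zero. This proves injectivity.

The locus where $j_z$ is not a local embedding is analytic and lies in the ramification locus of $\phi$. Choose a general point $w$ on a divisorial component of the ramification locus, and put $y=\phi(w)$. Since $W$ is normal, it is smooth at $w$. In suitable coordinates on source and target, $\phi$ is
$$(s,t_2,\dots,t_d)\mapsto(s^e,t_2,\dots,t_d),\qquad e\ge2.$$

The linear map $z\mapsto\big(\partial_s\partial_iz(w)\big)_i$ kills $\mathfrak m_y^2\mathcal B_y$. It is nonzero on $s^{e+1}$, which lies in $\mathcal B_y$ because $d(s^{e+1})=\frac{e+1}{e}s\,d(s^e)$. So it is nonzero on $V$. As $\ker d_w\phi=\mathbb C\partial_s$, the map $j_z$ is an immersion at $w$ for all $z$ outside a proper linear subspace. Do this for each of the at most countably many divisorial components. ∎

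Fix such a $z$, and subtract a constant so that $z(0)=0$. Put $X=(\phi,z)(W)\subset\mathbb D\times\mathbb C$. The local branches of $z$ over $\mathbb D$ are pairwise distinct, because $j_z$ is injective. Hence $W\to X$ is finite and generically injective. So $X$ is an irreducible hypersurface germ with normalization $W$.

### Proof of C(2)

Consider the finite map
$$\Psi:W\times\mathbb C\to X\times\mathbb C^{d+1},\qquad(w,\eta)\mapsto\big(\phi(w),z(w);\,-\eta\,\partial z(w),\,\eta\big).$$
Over $X_{\rm reg}$ it is an isomorphism onto the conormal bundle, so its image is $\Lambda$.

Let $\Xi\subset W\times\mathbb C$ be the union of $W'\times\mathbb C$ and $(\text{preimage of }\operatorname{Sing}X)\times\{0\}$. It has codimension at least two. By Lemma 6, $\Psi$ is an isomorphism over $\Lambda\setminus\Psi(\Xi)$. Also $\Psi^{-1}(0)=\{0\}$. Thus
$$A=\mathcal O_{\Lambda,0}\subset A'=\mathcal O_{W\times\mathbb C,0}$$
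is a finite birational extension of local domains, and $A'\subset A_{\mathfrak p}$ for every height one prime $\mathfrak p$ of $A$.

Let $M$ be a rank one MCM module over $A$. It is torsion-free and satisfies Serre's condition $S_2$, so $M=\bigcap_{\operatorname{ht}\mathfrak p=1}M_{\mathfrak p}$. Hence $M$ is an $A'$-module, again MCM of rank one. Then $M/\eta M$ is MCM over $\mathcal O_{W,0}$. It has rank one, because $M$ becomes free of rank one over the discrete valuation ring $A'_{(\eta)}$.

Conversely, a rank one MCM module over $\mathcal O_{W,0}$ pulls back to one over $A'$. That module is also rank one MCM over $A$. Part 1 now gives part 2. ∎

### Proof of C(3)

We need the following example [An, Corollary 4.3; Ch, §7]. There is a smooth connected projective surface $Z$ with an ample, globally generated divisor $H$ such that
$$K_Z\sim4H,\qquad H^2=1080,\qquad\chi(\mathcal O_Z)=1926.$$
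It is Hirzebruch's Kummer cover of exponent $6$ branched along the complete quadrangle. Let $W$ be the germ at the vertex of the normal cone $\operatorname{Spec}\bigoplus_{k\ge0}H^0(Z,kH)$. It has dimension three.

Its completed local ring $\widehat{\mathcal O}_W$ has no MCM module at all [Ch; AC, Theorem 1.2]. We need only rank one. In that case Chen's argument is short, and we reproduce it.

Let $\mathcal W\to\operatorname{Spec}\widehat{\mathcal O}_W$ be the resolution with exceptional divisor $Z$ and conormal bundle $\mathcal O_Z(H)$. A rank one MCM module gives a line bundle on $\mathcal W\setminus Z$ with vanishing $H^1$. Extend it to a line bundle $\mathcal F$ on $\mathcal W$. After twisting by a multiple of $Z$, the restriction $F=\mathcal F|_Z$ has slope $s=F\cdot H/H^2$ in $[\frac32,\frac52]$. Riemann–Roch and the Hodge index theorem give
$$\chi(F)\le1926+540(s^2-4s)\le-99.\tag{7}$$

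Now filter by order of vanishing along $Z$. The map $H^1(\mathcal W,\mathcal F)\to H^1(\mathcal W\setminus Z,\mathcal F)=0$ has kernel of length at most $\sum_{j>0}h^0(F-jH)$. The cokernel of $H^1(\mathcal W,\mathcal F)\to H^1(Z,F)$ embeds in $H^2(\mathcal F(-Z))$. By Serre vanishing, the latter has length at most $\sum_{j>0}h^2(F+jH)$. Hence
$$h^1(F)\le\sum_{j>0}h^0(F-jH)+\sum_{j>0}h^0(K_Z-F-jH).$$

For $G=F$ or $G=K_Z-F$, put $a_j=h^0(G-jH)$. The slope bound gives $a_j=0$ for $j\ge3$. The Koszul complex of a pencil in $|H|$ without fixed components gives $a_j\ge2a_{j+1}-a_{j+2}$. Thus $a_1\ge2a_2$, and $a_0\ge2a_1-a_2\ge a_1+a_2$. It follows that $h^1(F)\le h^0(F)+h^2(F)$, which contradicts (7).

Completion preserves rank and depth, so $\mathcal O_{W,0}$ has no rank one MCM module. Neither has $W\times\mathbb C^{d-3}$: as in the proof of part 2, one could cut such a module by the extra coordinates. Part 2 now gives part 3. ∎

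## 7. A complement: Betti numbers

The obstruction in Theorem C concerns a single stratum. It disappears for the combinations of strata that occur in the cohomology of the Milnor fibre. This follows directly from Lemma 1 and known theorems.

**Proposition 7.** Fix a finite Whitney stratification of $X$ with connected strata.

1. There are finite $S$-modules $M_k$, depending only on $X$, with the following property. For every $f\in\mathfrak m$ with an isolated stratified singularity, the Milnor fibre $F_f\subset X$ satisfies $\dim\tilde H^{k-1}(F_f;\mathbb Q)=\ell(M_k(df))$ for all $k$.
2. For forms with an isolated stratified zero, the formula of Theorem A also holds with two fixed modules that are each zero or Cohen–Macaulay of dimension $n$.

*Proof.* We use two results of Saito [S1, Lemme 5.1.13; S2, §§2–3]. The intersection complexes of the closures $X_\alpha$ of the strata, and the perverse sheaves ${}^pH^k(\mathbb Q_X)$, underlie mixed Hodge modules on $U$. The associated graded module of the Hodge filtration of a nonzero mixed Hodge module is Cohen–Macaulay of dimension $n$.

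For such a perverse sheaf $\mathcal P$, let $M_{\mathcal P}$ be the stalk at $0$ of this graded module. Its cycle is the characteristic cycle $\sum_\beta m_\beta(\mathcal P)[\Lambda_{X_\beta}]$. By Lemma 1,
$$\ell(M_{\mathcal P}(\omega))=\sum_\beta m_\beta(\mathcal P)\operatorname{Eu}^\omega(X_\beta,0),$$
where $\operatorname{Eu}^\omega(\{0\},0)=1$.

For $\omega=df$, the right side is the dimension of the stalk of the perverse vanishing cycles ${}^p\varphi_f\mathcal P$ at $0$, by the microlocal index formula (see [M, §3]). The functor ${}^p\varphi_f$ is t-exact, and ${}^p\varphi_f\mathbb Q_X$ is supported at $0$. Taking $\mathcal P={}^pH^k(\mathbb Q_X)$ gives part 1.

The matrix $(m_\beta(\mathrm{IC}_{X_\alpha}))$ is unitriangular, so $[\Lambda]$ is an integer combination of the cycles of the modules $M_{\mathrm{IC}_{X_\alpha}}$. Collecting the positive and the negative terms gives part 2. ∎
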